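\documentclass{amsart}

\usepackage{amssymb, mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\git}{/\!\!/}
\renewcommand{\epsilon}{\varepsilon}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{trdeg}

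\title{Degrees of stretched Kronecker coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Multiplying the partitions that index a Kronecker coefficient by a
positive integer $n$ produces a quasi-polynomial in $n$, called a
\emph{stretched Kronecker coefficient}. Baldoni, Vergne, and Walter
bounded its degree in terms of the lengths of the partitions, and
noted that special partitions can have much smaller degree. Bryan,
Reichstein, and Van Raamsdonk found the degree when every partition is
a rectangle.

We give a closed formula for the degree for all primitive tuples of
partitions, with arbitrary lengths and arbitrary repeated parts, and
we determine the degree for the remaining tuples by a finite
reduction. Both results follow from a dimension formula for quotients
of spaces of hyperquiver representations.
\end{abstract}

\maketitle

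\section{Introduction}

Kronecker coefficients describe tensor products of representations of
the symmetric group. They also count semi-invariants of tensors, and
their asymptotics govern the quantum marginal problem (see
\cite{BVW18, Man15} and the works cited there). Let
$\bl=(\lambda^1,\dotsc,\lambda^s)$ be a tuple of $s\ge2$ partitions of
the same positive integer, and let $[\lambda^i]$ be the corresponding
irreducible representations of the symmetric group. The Kronecker
coefficient $g(\bl)$ is the dimension of the space of invariants in
$[\lambda^1]\otimes\dotsb\otimes[\lambda^s]$. Equivalently, for complex
vector spaces $V_1,\dotsc,V_s$,
\begin{equation}\label{eq:schurweyl}
  \C[V_1\otimes\dotsb\otimes V_s]
  =\bigoplus_{\bl}
  \bigl(S_{\lambda^1}V_1^*\otimes\dotsb\otimes
  S_{\lambda^s}V_s^*\bigr)^{\oplus g(\bl)},
\end{equation}
where $S_\lambda$ is the Schur functor and the tuple of empty
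partitions contributes the constants.

The \emph{stretched Kronecker coefficient} is
$\G_{\bl}(n)=g(n\lambda^1,\dotsc,n\lambda^s)$. It is a
quasi-polynomial in $n$, by a theorem of Meinrenken and
Sjamaar~\cite{MS99}. Manivel lists the understanding of these
quasi-polynomials among the basic open problems about Kronecker
coefficients~\cite{Man15}. Their first invariant is the degree. Degree
zero characterizes Stembridge's stable triples~\cite{SS16}. In general,
the degree is the complex dimension of the space of pure quantum
states with marginal spectra proportional to the $\lambda^i$, taken up
to local unitary transformations.

Let $\ell_i$ be the length of $\lambda^i$. Baldoni, Vergne, and Walter
\cite{BVW18} showed that
$\deg\G_{\bl}\le\prod_i\ell_i-\sum_i\binom{\ell_i+1}{2}+s-1$ when
$s\ge3$ and $2\le\ell_i\le\prod_{j\ne i}\ell_j$ for all $i$. Equality
holds in the interior of the Kronecker cone, where each partition has
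distinct parts. The degree is also known when all the partitions have
at most two rows~\cite{MOS13} and when all are
rectangles~\cite{BRV18}. For Kostka coefficients, the corresponding
problem was solved by McAllister~\cite{McA08}; see \cite{BJK25, GG22}
for other Lie types. For Littlewood--Richardson coefficients it is
answered by the theory of quivers~\cite{DW11}.

To state our formula, let $m_{i1},\dotsc,m_{ik_i}$ be the
multiplicities of the distinct nonzero parts of $\lambda^i$, starting
from the largest part. Put
\begin{align*}
  \Delta(\bl)&=\prod_{i=1}^s\ell_i
   -\sum_{i=1}^s\binom{\ell_i+1}{2}
   -\sum_{i=1}^s\sum_{p=1}^{k_i}\binom{m_{ip}}{2}+s-1,\\
  \gamma(\bl)&=\max_{i<j}\,
   \gcd(m_{i1},\dotsc,m_{ik_i},m_{j1},\dotsc,m_{jk_j}).
\end{align*}
Let $W(\bl)$ be the space of tuples
$(x^1,\dotsc,x^s)\in\prod_i\R^{\ell_i}$ in which all the $x^i$ have the
same coordinate sum and $x^i_a=x^i_b$ whenever
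$\lambda^i_a=\lambda^i_b$. The tuples of partitions in $W(\bl)$ with
nonzero Kronecker coefficient generate a rational polyhedral cone. We
call $\bl$ \emph{primitive} if it lies in the interior of this cone in
$W(\bl)$. For example, a tuple of rectangles is primitive exactly when
$\G_{\bl}$ is not identically zero.

\begin{thm}[Proved on p.~\pageref{proof:main}]\label{thm:main}
If $\bl$ is primitive, then
\begin{equation}\label{eq:main}
  \deg\G_{\bl}=
  \begin{cases}
    \Delta(\bl) & \text{if }\Delta(\bl)\ge0,\\
    \gamma(\bl)-2 & \text{if }\Delta(\bl)=-1,\\
    \max\{\gamma(\bl)-3,\,0\} & \text{if }\Delta(\bl)=-2,\\
    0 & \text{if }\Delta(\bl)\le-3.
  \end{cases}
\end{equation}
\end{thm}

For rectangles, \eqref{eq:main} is the dimension formula
of~\cite{BRV18}. The case $\Delta=-1$ does not occur for rectangles.

\begin{exm}
Let $\lambda^1=\lambda^2$ be a rectangle with $d\ge2$ rows, and let
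$\lambda^3=(a,b^{d^2-2})$ with $a>b>0$. Then $W(\bl)$ is a plane. The
determinant gives an $\SL_d\times\SL_d$-invariant in the $d$th
symmetric power of $\C^d\otimes\C^d$ and in that of its dual. Hence the
rays $b=0$ and $a=b$ lie in the cone, and $\bl$ is primitive. Here
$\Delta=-1$ and $\gamma=d$, so the degree is $d-2$. In particular, the
triple $((4^4),(4^4),(2,1^{14}))$ has degree $2$.
\end{exm}

Primitivity cannot be omitted (Example~\ref{ex:split}). To treat the
other tuples, we enlarge the class of objects. A \emph{hyperquiver} is
a collection of vector spaces together with tensors joining them, and
$\G_{\bl}$ counts the semi-invariants of a star-shaped hyperquiver
$Q_{\bl}$. If $\bl$ is not primitive, then one of the inequalities
defining the cone is tight at $\bl$. That inequality \emph{splits}
$Q_{\bl}$ into a smaller hyperquiver with the same degree of growth.
When no splitting remains, we simplify further by \emph{reflections},
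which are arithmetic operations on the dimensions. The terms in the
next statement are defined in Sections~\ref{sec:hyper}
and~\ref{sec:dim}.

\begin{thm}[Proved on p.~\pageref{proof:all}]\label{thm:all}
Let $\bl$ be any tuple for which $\G_{\bl}$ is not identically zero.
Starting from $Q_{\bl}$, apply splittings for as long as possible, and
then reflections for as long as possible. Whatever choices are made,
the process ends at a reduced hyperquiver $Q^\flat$, and
\[
  \deg\G_{\bl}=\Delta(Q^\flat)
  +\sum_{v}(d_v^2-1)+\sum_{B}b(B),
\]
where $v$ runs over the isolated vertices of $Q^\flat$ and $B$ over its
blocks.
\end{thm}

Here $\Delta(Q^\flat)$ is a parameter count, the blocks are extended
Dynkin diagrams and $2\times2\times2$ tensors occurring in $Q^\flat$,
and $b(B)$ is an explicit integer. Theorem~\ref{thm:all} is a finite
procedure rather than a closed formula, because finding a splitting
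requires the inequalities of a moment cone. We make no claim about its
efficiency. Some input of this kind is to be expected, since all
Littlewood--Richardson coefficients, and with them Horn's inequalities,
occur on the boundaries of Kronecker cones~\cite{Man15}.

Section~\ref{sec:hyper} introduces hyperquivers and reduces the
dimension of their quotients to the case of a primitive weight.
Section~\ref{sec:dim} computes the dimension in that case; this is the
main new ingredient. Section~\ref{sec:kron} applies these results to
Kronecker coefficients.

\section{Quotients of hyperquivers}\label{sec:hyper}

Littlewood--Richardson coefficients count semi-invariants of
star-shaped quivers, so their growth can be studied through Kac's
theory of roots \cite{Kac80} and King's moduli spaces~\cite{Kin94}.
Derksen and Weyman carried this out in~\cite{DW11}. For Kronecker
coefficients, one arrow of the star must be replaced by a tensor.
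Diagrams of tensors were studied under the name of hyperquivers by
Muller, Nanda, and Seigal~\cite{MNS23}, and their quotients and
stability by Bielawski~\cite{Bie26} and Muller~\cite{Mul26}. We use a
version in which the dimensions are part of the data and no vertex is
repeated within an edge. All varieties are complex, and
\cite{PV94} is our general reference for invariant theory.

\begin{defn}
A \emph{hyperquiver} $Q$ consists of a finite set $I$ of
\emph{vertices}, a positive integer $d_v$ for each $v\in I$, a finite
family of nonempty subsets $e\subseteq I$ called \emph{edges}
(repetitions allowed), and a sign $\epsilon_{ev}=\pm1$ for each
$v\in e$. Put $V_v=V_v^{+1}=\C^{d_v}$ and $V_v^{-1}=V_v^*$, and let
\[
  V_e=\bigotimes_{v\in e}V_v^{\epsilon_{ev}},\qquad
  V=\bigoplus_eV_e,\qquad
  G=\prod_{v\in I}\GL(V_v),\qquad
  G'=\prod_{v\in I}\SL(V_v).
\]
\end{defn}

We regard $\theta\in\R^I$ as the linear form
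$\theta(\xi)=\sum_v\theta_v\tr\xi_v$ on the Lie algebra $\fg$ of $G$,
and we identify a one-parameter subgroup with its derivative in $\fg$.
Let $\Theta=\Theta(Q)\subseteq\R^I$ be the span of the forms
$\xi\mapsto\tr_{V_e}\xi$. A tuple of scalars $(t_v)\in\fg$ acts
trivially on $V$ exactly when $\sum_{v\in e}\epsilon_{ev}t_v=0$ for
every $e$. Let $\fk$ be the space of these tuples. Then $\Theta$ is the
annihilator of $\fk$ in $\R^I$, and $r=r(Q)=\dim\Theta$ is the rank of
the incidence matrix $(\epsilon_{ev})$, whose entries with $v\notin e$
are zero. Define
\[
  \Delta(Q)=\dim V-\sum_{v\in I}(d_v^2-1)-r.
\]

A \emph{weight} is an element $\theta\in\Z^I$. Let $R_\theta$ be the
space of $f\in\C[V]$ such that
$f(gx)=\prod_v(\det g_v)^{\theta_v}f(x)$ for all $g\in G$. The algebra
$\C[V]^{G'}=\bigoplus_\theta R_\theta$ is a finitely generated domain.
Hence the weights with $R_\theta\ne0$ generate a rational polyhedral
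cone $C=C(Q)\subseteq\Theta$, and a weight $\theta$ lies in $C$ exactly
when $R_{n\theta}\ne0$ for some $n\ge1$. For such a weight, put
\[
  M(Q,\theta)=\Proj\bigoplus_{n\ge0}R_{n\theta}.
\]
This is the quotient by $G$ of the set of \emph{semistable} points,
those at which some element of some $R_{n\theta}$ with $n\ge1$ does not
vanish~\cite{Kin94}. A semistable point is \emph{polystable} if its
orbit is closed in that set. We call $\theta$ \emph{primitive} if it
lies in the interior of $C$ as a subset of $\Theta$.

The following standard lemma is an algebraic counterpart of the
interior-point argument used for Gelfand--Tsetlin polytopes
in~\cite{McA08}.

\begin{lem}\label{lem:interior}
Every weight $\theta\in C$ satisfies
$\dim M(Q,\theta)\le\trdeg\C(V)^G$, with equality if $\theta$ is in the
relative interior of $C$.
\end{lem}

\begin{proof}
The function field of $M(Q,\theta)$ consists of the ratios of two
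elements of the same $R_{n\theta}$, so it lies in $\C(V)^G$. Since
$\C[V]$ is factorial and $G$ is connected, each element of $\C(V)^G$
has the form $f_1/f_2$ with $f_1,f_2\in R_\eta$ for some $\eta\in C$.
If $\theta$ is in the relative interior, then $n\theta-\eta\in C$ for
large $n$. Choose $k\ge1$ and $0\ne u\in R_{k(n\theta-\eta)}$. Then
$f_1/f_2=(f_1f_2^{k-1}u)/(f_2^ku)$ is a ratio of elements of
$R_{kn\theta}$.
\end{proof}

We next treat weights that are not primitive. Reductions to a Levi
subgroup on the boundary of a moment cone are due to Brion~\cite{Bri99}
and Ressayre~\cite{Res10}; see also \cite{DW11, VW17}. We need only the
resulting equality of dimensions, and we include its proof.

For a one-parameter subgroup $h$ of $G$, let $V_{\ge0}$ be the sum of
its weight spaces of nonnegative weight, and let $V^h$ be its fixed
space. Call $h$ \emph{dominant} if $G\cdot V_{\ge0}$ is dense in $V$.
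This is a rank condition: it holds exactly when $\fg x+V_{\ge0}=V$ for
some $x\in V_{\ge0}$.

\begin{defn}
A \emph{splitting} of $(Q,\theta)$ is a dominant $h$ such that
$\theta(h)=0$ but $\eta(h)\ne0$ for some $\eta\in\Theta$. To
\emph{apply} it is to replace $(Q,\theta)$ by the following pair
$(Q^h,\theta^h)$. The vertices of $Q^h$ are the pairs $(v,j)$ with $j$ a
weight of $h$ on $V_v$, and $d_{(v,j)}$ is the multiplicity of $j$. Each
edge $e$ of $Q$ and each choice of weights $(j_v)_{v\in e}$ with
$\sum_v\epsilon_{ev}j_v=0$ give an edge $\{(v,j_v):v\in e\}$, with the
same signs. Finally, $\theta^h_{(v,j)}=\theta_v$.
\end{defn}

Thus $Q^h$ describes the action of the centralizer of $h$ on $V^h$.

\begin{thm}\label{thm:split}
Let $\theta\in C(Q)$ be a weight.
\begin{enumerate}
\item The weight $\theta$ is primitive if and only if $(Q,\theta)$ has
no splitting. If a splitting exists, then one occurs in a finite list
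that depends only on $Q$.
\item If $h$ is a splitting, then $\dim V^h<\dim V$, the weight
$\theta^h$ lies in $C(Q^h)$, and
$\dim M(Q^h,\theta^h)=\dim M(Q,\theta)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $h$ be dominant and $0\ne f\in R_\eta$. Then $f(x)\ne0$ for some
$x\in V_{\ge0}$, and $f(h(t)x)=t^{\eta(h)}f(x)$ has a limit as $t\to0$.
So $\eta(h)\ge0$ for all $\eta\in C$. It follows that a primitive weight
has no splitting.

Consider the sets $\Omega$ of weights of the diagonal torus on $V$ for
which the corresponding sum $V_\Omega$ of weight spaces has
$G\cdot V_\Omega$ dense. The diagonal one-parameter subgroups that are
nonnegative on such an $\Omega$ are dominant, and they span a rational
polyhedral cone. Make a list of integral generators of these finitely
many cones. If a weight $\eta$ is not in $C$, then no point is
$\eta$-semistable. By the Hilbert--Mumford criterion
\cite[Proposition~2.5]{Kin94}, every orbit then meets $V_{\ge0}$ for
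some diagonal $h$ with $\eta(h)<0$. Only finitely many subspaces
$V_{\ge0}$ occur, so one such $h$ is dominant. Hence $\eta$ is negative
on a member of the list. The inequalities $\eta(h)\ge0$, with $h$ in
the list, therefore define $C$. If $\theta$ is not primitive, one of
them is tight at $\theta$ without being tight on all of $\Theta$. This
proves~(1).

Now let $h$ be a splitting. It has nonzero trace on some $V_e$, so
$V^h\ne V$. Let $A=\bigoplus_nR_{n\theta}$, and let $A^h$ be the
corresponding algebra for $(Q^h,\theta^h)$. Since $\theta(h)=0$, every
$f\in R_{n\theta}$ satisfies $f(x)=f(\lim_{t\to0}h(t)x)$ on $V_{\ge0}$.
By dominance, restriction $A\to A^h$ is injective. A theorem of Luna
\cite{Lun75} says that $X^S\git N_G(S)\to X\git G$ is finite whenever
$X$ is an affine $G$-variety and $S\subseteq G$ is reductive. For a
torus $S$, the normalizer may be replaced by the centralizer, which has
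finite index in it. Take $S=h(\C^*)$ and $X=V\times\C$, with $G$ acting
on $\C$ by the weight $-\theta$. We find that $A^h$ is finite over $A$,
which proves~(2).
\end{proof}

\section{Dimensions of primitive quotients}\label{sec:dim}

For a vertex $v$, put
\[
  w_v=\sum_{e\ni v}\frac{\dim V_e}{d_v}.
\]
The vertex is \emph{isolated} if it lies in no edge. We call $Q$
\emph{reduced} if $2d_v\le w_v$ for every vertex that is not isolated.

\begin{defn}
Suppose that $d_v\le w_v<2d_v$. The \emph{reflection} of $Q$ at $v$ is
obtained by replacing $d_v$ with $w_v-d_v$. If this number is zero, we
delete $v$ and all edges containing it.
\end{defn}

For quivers these are the usual simple reflections. For a single tensor
they are the castling transforms of Sato and Kimura~\cite{SK77}, as
used in \cite{BRV18, DMW22}.

In a reduced hyperquiver, call $v$ \emph{tight} if $d_v\ge2$ and
$w_v=2d_v$. Suppose that an edge $e$ contains three tight vertices, of
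dimensions $a\le b\le c$. Then $2a\ge\dim V_e/a\ge bc$. Hence
$a=b=c=2$, the other vertices of $e$ have dimension $1$, and the three
vertices lie in no other edge. We call such a set of three vertices a
\emph{triple}.

An \emph{affine set} is a nonempty set $B$ of tight vertices with the
following two properties. First, every edge $e$ that meets $B$ meets it
in exactly two vertices $u,v$. Second, the multigraph $\Gamma_B$ on
$B$, in which each such $e$ contributes $\dim V_e/(d_ud_v)$ edges
between $u$ and $v$, is connected. Tightness says that $2d_v$ is the sum
of the dimensions of the neighbors of $v$, counted with multiplicity.
Therefore $\Gamma_B$ is an extended Dynkin diagram, and
$(d_v)_{v\in B}=m\delta$, where $\delta$ is the minimal imaginary root
and $m\ge2$~\cite{Kac80}. We call $B$ \emph{untwisted} if, after some of
the spaces $V_v$ are replaced by their duals, each edge meeting $B$ has
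opposite signs at its two vertices in $B$. Otherwise $B$ is
\emph{twisted}. In that case $\Gamma_B$ is a cycle whose edges come from
distinct edges of $Q$.

\begin{defn}
The \emph{blocks} of a reduced hyperquiver are its triples and those of
its affine sets that are not contained in a triple. Put
\[
  b(B)=\begin{cases}
    2 & \text{if $B$ is a triple},\\
    m-1 & \text{if $B$ is untwisted, with dimensions $m\delta$},\\
    \lfloor m/2\rfloor & \text{if $B$ is twisted, with dimensions $m\delta$}.
  \end{cases}
\]
\end{defn}

No edge meets two different blocks. Indeed, an affine set meeting the
edge of a triple lies in that triple, by connectedness. Every other
edge has at most two tight vertices, so two affine sets meeting it
coincide, again by connectedness.

\begin{thm}\label{thm:dim}
Let $\theta$ be a primitive weight of $Q$.
\begin{enumerate}
\item Every maximal sequence of reflections starting from $Q$ ends at a
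reduced hyperquiver $Q^\flat$. Each step preserves $\Delta$, and each
step that deletes a vertex lowers $r$ by exactly one.
\item With $v$ running over the isolated vertices of $Q^\flat$ and $B$
over its blocks,
\begin{equation}\label{eq:dim}
  \dim M(Q,\theta)=\Delta(Q)+\sum_v(d_v^2-1)+\sum_Bb(B).
\end{equation}
\end{enumerate}
\end{thm}

\begin{exm}
Take a vertex of dimension $3$ joined to four vertices of dimension
$1$. For any choice of signs, the right side of \eqref{eq:dim} is $0$.
This is correct for four vectors in $\C^3$. But two vectors and two
covectors have a cross-ratio, so for those signs $\trdeg\C(V)^G\ge1$,
and no weight is primitive. Thus a reflection at a vertex with mixed
signs need not preserve the field of invariants.
\end{exm}

Because of this, we do not reflect the quotient. We reflect a single
point of $V\oplus V^*$ and keep track of its stabilizer. For
$\theta\in\R^I$, put
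\[
  Z(Q,\theta)=\{(x,y)\in V\oplus V^*:
  \langle y,\xi x\rangle=\theta(\xi)\text{ for all }\xi\in\fg\}.
\]
If this set is nonempty, then $\theta$ vanishes on $\fk$, so
$\theta\in\Theta$. Call $Q$ \emph{soluble} if $Z(Q,\theta)$ is nonempty
for a Zariski dense set of $\theta\in\Theta$. A statement holds for
\emph{general} $\theta$ if it holds outside a finite union of proper
linear subspaces of $\Theta$.

\begin{lem}\label{lem:KN}
Let $\theta\in C$ be a weight. Every polystable orbit contains a point
$x$ for which there is a $z=(x,y)\in Z(Q,\theta)$ with closed orbit and
with $G_z=G_x$. In particular, a hyperquiver with a primitive weight is
soluble.
\end{lem}

\begin{proof}
Use the standard Hermitian products. By \cite[Theorem~6.1]{Kin94}, the
orbit contains an $x$ with $(\xi x,x)=\theta(\xi)$ for all $\xi$. Put
$y=(\,\cdot\,,x)$. Suppose that $ke^A$ fixes $x$, with $k$ unitary and
$A$ Hermitian. The function $(Ae^{tA}x,e^{tA}x)$ equals $\theta(A)$ at
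both $t=0$ and $t=1$, and its derivative is $2\|Ae^{tA}x\|^2$. So
$Ax=0$ and $kx=x$, and hence $ke^A$ fixes $y$. Finally, for every
Hermitian $A\in\fg$, the function
$\|e^{tA}z\|^2=\|e^{tA}x\|^2+\|e^{-tA}x\|^2$ is critical at $t=0$. The
orbit of $z$ is therefore closed, by the Kempf--Ness
theorem~\cite{KN79}.
\end{proof}

\begin{lem}\label{lem:trace}
Let $\theta$ be general, and let $z\in Z(Q,\theta)$ have reductive
stabilizer $H$. Then every element of $\Theta$ vanishes on the Lie
algebra $\fh$ of $H$. Consequently, the scalar part
$(\tr\xi_v/d_v)_v$ of each $\xi\in\fh$ lies in $\fk$.
\end{lem}

\begin{proof}
After moving $z$ in its orbit, a maximal torus $S$ of $H$ is diagonal.
It is then the identity component of the common kernel of a set of
weights of $V\oplus V^*$, so there are finitely many possibilities for
$S$. A general $\theta$ vanishes on the Lie algebra of one of these
tori only if all of $\Theta$ does. But
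$\theta(\xi)=\langle y,\xi x\rangle=0$ for $\xi\in\fh$. Thus $\Theta$
vanishes on the Lie algebra of $S$ and on $[\fh,\fh]$, and these span
$\fh$.
\end{proof}

The next lemma extends the reflection functors of Crawley-Boevey and
Holland \cite{CBH98} to hyperquivers. We write $\Xi=V+V^*-2\fg$, a
virtual representation of $G$.

\begin{lem}\label{lem:reflect}
Let $Q$ be soluble, and let $v$ be a vertex with $0<w_v<2d_v$. Then
$w_v\ge d_v$, and the reflection $\tilde Q$ of $Q$ at $v$ has the
following properties.
\begin{enumerate}
\item It is soluble, and $\Delta(\tilde Q)=\Delta(Q)$. If $v$ is
deleted, then $r(\tilde Q)=r(Q)-1$.
\item There is a linear surjection
$\sigma\colon\Theta(Q)\to\Theta(\tilde Q)$ such that, whenever
$\theta_v\ne0$, the orbits in $Z(Q,\theta)$ correspond bijectively to
those in $Z(\tilde Q,\sigma\theta)$. Closed orbits correspond to closed
orbits. Corresponding points have isomorphic stabilizers, and the
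isomorphism identifies the restrictions of $\Xi$ and $\tilde\Xi$.
\end{enumerate}
\end{lem}

\begin{proof}
Reversing all the signs of an edge $e$ and replacing $(x_e,y_e)$ by
$(y_e,-x_e)$ changes none of the objects in the statement. So we may
assume that $\epsilon_{ev}=+1$ for all $e\ni v$. Then
$\bigoplus_{e\ni v}V_e=\Hom(U,V_v)$, where $U$ is a representation of
$G_0=\prod_{u\ne v}\GL(V_u)$ of dimension $w_v$. A point of
$V\oplus V^*$ consists of maps $\alpha\colon U\to V_v$ and
$\beta\colon V_v\to U$, together with components $(x_0,y_0)$ on the
remaining edges. With $Y=\beta\alpha$, the equations of $Z(Q,\theta)$
are
\begin{equation}\label{eq:Y}
  \alpha\beta=\theta_v\,\mathrm{id},\qquad
  \langle y_0,\xi x_0\rangle-\tr_U(Y\xi)=\theta(\xi)
  \quad(\xi\in\fg_0).
\end{equation}
Since $v$ is not isolated, $\theta_v$ is not identically zero on
$\Theta$. By solubility, \eqref{eq:Y} has a solution with
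$\theta_v\ne0$. Hence $w_v\ge d_v$.

Assume that $\theta_v\ne0$. The map $(\alpha,\beta)\mapsto Y$ is a
principal $\GL(V_v)$-bundle from the solutions of the first equation
onto the closed subvariety of $\End U$ on which $Y/\theta_v$ is a
projection of rank $d_v$. So the orbits in $Z(Q,\theta)$ correspond to
the $G_0$-orbits of triples $(Y,x_0,y_0)$ with $Y$ in this subvariety
that satisfy the second equation. The correspondence preserves
closedness and stabilizers. Now put
$\tilde Y=Y-\theta_v\,\mathrm{id}$. Then $\tilde Y/(-\theta_v)$ is a
projection of rank $w_v-d_v$. The triples $(\tilde Y,x_0,y_0)$ are
exactly those that describe $Z(\tilde Q,\sigma\theta)$, where
\[
  (\sigma\theta)_v=-\theta_v,\qquad
  (\sigma\theta)(\xi)=\theta(\xi)+\theta_v\tr_U\xi\quad(\xi\in\fg_0),
\]
and the coordinate at $v$ is dropped if $v$ is deleted. This gives the
bijection. As representations of the common stabilizer,
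$U=V_v\oplus\tilde V_v$. The terms of $\Xi$ involving $v$ are therefore
\[
  U^*\otimes V_v+U\otimes V_v^*-2\,V_v^*\otimes V_v
  =\tilde V_v^*\otimes V_v+\tilde V_v\otimes V_v^*,
\]
which is symmetric in $V_v$ and $\tilde V_v$.

The linear map $\sigma$ sends a dense subset of $\Theta(Q)$ into
$\Theta(\tilde Q)$, so it sends all of $\Theta(Q)$ there. If $v$ is not
deleted, then $\sigma$ is injective and $r(\tilde Q)=r(Q)$. If $v$ is
deleted, then the kernel of $\sigma$ has dimension at most one, while
$r(\tilde Q)\le r(Q)-1$ because no remaining edge contains $v$. In both
cases $\sigma$ is onto, so $\tilde Q$ is soluble, and in the second case
$r(\tilde Q)=r(Q)-1$. Finally, the terms of $\dim V-\sum_u(d_u^2-1)$
involving $v$ add up to $d_v(w_v-d_v)+1$. It follows that $\Delta$ is
unchanged in both cases.
\end{proof}

For a one-parameter subgroup $h$ acting on a space $L$, let $\rho_L(h)$
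be the sum of the absolute values of its weights, with multiplicity.
Inequalities between such functions were studied by Benoist and
Kobayashi~\cite{BK15}.

\begin{lem}\label{lem:rho}
Let $Q$ be reduced, without isolated vertices. Then
$\rho_V(h)\ge\rho_{\fg}(h)$ for every one-parameter subgroup $h$ of
$G$. If equality holds, then no edge contains exactly one vertex at
which $h$ is not scalar.
\end{lem}

\begin{proof}
For a random variable $X$ with finitely many values, let $F_X$ be its
distribution function, and put $D_X=\E\abs{X-X'}$, where $X'$ is an
independent copy. For independent $Y$ and $Z$ we have
$\E\abs{Y-Z}=\int(F_Y+F_Z-2F_YF_Z)$. This gives the classical energy
identity (see \cite{SR13})
\begin{equation}\label{eq:energy}
  \E\abs{Y+Z}=\tfrac12(D_Y+D_Z)+\int_{\R}(F_Y-F_{-Z})^2 .
\end{equation}

Given an edge $e$, let $X_v$, for $v\in e$, be independent and uniformly
distributed on the multisets of weights of $h$ on
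$V_v^{\epsilon_{ev}}$. Put $S_e=\sum_{v\in e}X_v$, $D_v=D_{X_v}$, and
$\kappa_v=d_v/w_v$. The number $D_v$ does not depend on $e$, and
\[
  \rho_V(h)=\sum_e\dim V_e\cdot\E\abs{S_e},\qquad
  \rho_{\fg}(h)=\sum_vd_v^2D_v
  =\sum_e\dim V_e\sum_{v\in e}\kappa_vD_v .
\]
We prove, for each $e$, that
\begin{equation}\label{eq:edge}
  \E\abs{S_e}\ge\sum_{v\in e}\kappa_vD_v,
\end{equation}
using the bound $\kappa_v\le\min\{1/2,\ d_v^2/\dim V_e\}$.

If at most two of the $X_v$ are nonconstant, then \eqref{eq:edge}
follows from \eqref{eq:energy}. If exactly one is nonconstant, then the
integral in \eqref{eq:energy} is positive and \eqref{eq:edge} is
strict. So the second assertion will follow once \eqref{eq:edge} is
proved for all edges.

Let $d_1\le\dotsb\le d_k$ be the dimensions exceeding $1$ that occur in
$e$. We may assume that $k\ge3$. Conditioning on the other variables in
\eqref{eq:energy} shows that $\E\abs{S_e}\ge(D_i+D_j)/2$ for $i\ne j$.
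Since each $\kappa_j\le1/2$, this proves \eqref{eq:edge} whenever
$\kappa_1+\dotsb+\kappa_k\le1$. Put $q=d_1\dotsm d_{k-2}$ and
$t=d_k/d_{k-1}$. Then $\kappa_j\le1/(qt)$ for $j<k$, and
$\kappa_k\le\min\{1/2,t/q\}$. If $q\ge k$, it follows that
\[
  \kappa_1+\dotsb+\kappa_k
  \le\frac{k-1}{kt}+\min\Bigl\{\frac12,\frac tk\Bigr\}\le1 .
\]
The last inequality holds for $1\le t\le k-1$ because
$(k-1)/t+t\le k$, and for $t\ge k-1$ because $1/k+1/2\le1$.

If $q<k$, then the dimensions are $(2,b,c)$ with $2\le b\le c$. Write
$S_e=X+Y+Z$ accordingly, absorbing constants into $Z$ so that $X$ is
uniform on $\{\pm a\}$ with $a\ge0$. Then $D_X=a$. With
$F_\pm=F_{Y\pm a}$ and $F=F_{-Z}$, identity \eqref{eq:energy} gives
\[
  \E\abs{S_e}=\tfrac12(D_Y+D_Z)+J,\qquad
  J=\tfrac12\int\bigl((F_+-F)^2+(F_--F)^2\bigr).
\]
The functions $F_\pm$ take values in $\frac1b\Z$, and
$\int\abs{F_+-F_-}=2a$. Hence
\[
  J\ge\tfrac14\int(F_+-F_-)^2\ge\frac{a}{2b}.
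\]
If $b=c$, then $F$ also takes values in $\frac1b\Z$, and so
$J\ge\frac1{2b}\int(\abs{F_+-F}+\abs{F_--F})\ge a/b$. Since
$\kappa_1\le2/(bc)$, we obtain \eqref{eq:edge} when $c\ge4$ or $b=c$.
There remains $(2,2,3)$. Here $\kappa_1,\kappa_2\le1/3$, and by symmetry
we may assume that $D_Y\ge D_X$. Then
$D_Y/2+J\ge D_Y/2+D_X/4\ge(D_X+D_Y)/3$, as required.
\end{proof}

\begin{lem}\label{lem:affine}
Let $B$ be an affine set of a reduced hyperquiver $Q$, with dimensions
$m\delta$. Let $\theta$ be general, and let $z\in Z(Q,\theta)$ have
closed orbit. Then the stabilizer of $z$ in
$G_B=\prod_{v\in B}\GL(V_v)$ is reductive. Its rank is $m$ if $B$ is
untwisted and $\lfloor m/2\rfloor$ if $B$ is twisted.
\end{lem}

\begin{proof}
We use the following special case of a theorem of Crawley-Boevey
\cite[Theorem~1.2]{CB01}. Take an extended Dynkin quiver and a parameter
$\eta$ that is orthogonal to $\delta$ and to no real root. Then every
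finite-dimensional simple module over the deformed preprojective
algebra $\Pi^\eta$ has dimension vector $\delta$. Recall that a
$\Pi^\eta$-module assigns a map $x_a$ and a reverse map $y_a$ to each
arrow $a$, subject to
\[
  \sum_{a\text{ into }v}x_ay_a-\sum_{a\text{ out of }v}y_ax_a
  =\eta_v\,\mathrm{id}
\]
at each vertex $v$. A module is semisimple exactly when its orbit is
closed.

Since $G_B$ is normal in $G$, the $G_B$-orbits in $Gz$ all have the same
dimension, so they are closed. The restriction $\theta_B$ of $\theta$ to
$B$ is general in the annihilator of $\fk\cap\fg_B$. The space
$\fk\cap\fg_B$ has dimension $1$ if $B$ is untwisted and $0$ if $B$ is
twisted.

Suppose that $B$ is untwisted, and dualize spaces as in the definition.
As a $G_B$-module, the sum of the $V_e$ that meet $B$ is the space of
representations of a quiver with graph $\Gamma_B$. The parameter
$\theta_B$ is general in $\delta^\perp$, and there are finitely many
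real roots modulo $\delta$. The components of $z$ on these edges form a
semisimple $\Pi^{\theta_B}$-module, which must have $m$ simple summands.
Its automorphism group is $\prod_i\GL_{k_i}$ with $\sum_ik_i=m$.

Suppose that $B$ is twisted, so that $d_v=m$ for $v\in B$. Form a quiver
with one vertex for each of the spaces $V_v$ and $V_v^*$, $v\in B$. An
edge $e$ meeting $B$ has $V_e=L_1\otimes L_2$ for two of these spaces,
apart from one-dimensional factors. It gives two arrows, $L_1^*\to L_2$
and $L_2^*\to L_1$, which carry $x_e$ and its transpose. The reverse
maps are given by $y_e$. Since $B$ is twisted, this quiver is a single
cycle, of length $2\abs{B}$. We obtain a $\Pi^\eta$-module $P$ of
dimension $m\delta$, where $\eta$ is $\theta_v$ at $V_v$ and $-\theta_v$
at $V_v^*$. Modulo $\delta$, a real root of the cycle is the indicator
of a nonempty proper arc. Such an arc is not invariant under the
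antipodal map, so the sum of $\eta$ over it is nonzero for general
$\theta_B\in\R^B$.

The module $P$ is semisimple. Indeed, by \cite{KN79} we may move $z$ in
its closed $G_B$-orbit so that the Hermitian moment map vanishes at each
$v\in B$. The Hermitian moment map of $P$ then vanishes at both $V_v$
and $V_v^*$, so the orbit of $P$ is closed. Thus $P$ has $m$ simple
summands, each of dimension $\delta$.

The pairing of $V_v$ with $V_v^*$ is a nondegenerate symmetric form on
$P$, for which the two arrows coming from an edge are adjoint. The
stabilizer of $z$ in $G_B$ is the group of automorphisms of $P$ that
preserve this form. The form matches each isotypic component with the
component of the dual simple module. So this group is a product of
factors $\GL_k$, each accounting for $2k$ simple summands, and factors
$\mathrm{Sp}_k$ and $\mathrm{O}_k$, each accounting for $k$ simple
summands. Its rank is $\lfloor m/2\rfloor$ provided that there is at
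most one orthogonal factor.

Orthogonal factors correspond to nonisomorphic simple summands that
themselves carry a symmetric form of the same kind. Such a summand is a
solution of the equations on $B$ with $m=1$, namely
$\sum_e\epsilon_{ev}x_ey_e=\theta_v$ for $v\in B$. The incidence matrix
of $B$ is square and nonsingular. So these equations determine the
products $x_ey_e$, which are nonzero for general $\theta$, and
$(\C^*)^B$ acts transitively on the solutions. Hence there is at most
one orthogonal factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
By Lemma~\ref{lem:KN}, $Q$ is soluble. Each reflection lowers
$\sum_vd_v$, and Lemma~\ref{lem:reflect} shows that a soluble
hyperquiver that is not reduced admits a reflection. Part~(1) follows
from that lemma.

For part~(2), Lemma~\ref{lem:interior} lets us replace $\theta$ by a
general primitive weight. The maps $\sigma$ are surjective, so the
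images of $\theta$ are general at every step from $Q$ to $Q^\flat$.

\emph{The slice.} Choose a polystable $x$ whose stabilizer $H$ has the
least dimension and, subject to that, the fewest components. We take $x$
and $z$ as in Lemma~\ref{lem:KN}. The group $H$ is reductive. Put
$N=V/\fg x$, and write $N=N^H\oplus N'$ as $H$-modules. We apply Luna's
slice theorem \cite{Lun73} on the affine open set where a semi-invariant
nonzero at $x$, of weight a positive multiple of $\theta$, does not
vanish. It gives $\dim M(Q,\theta)=\dim N\git H$, and it shows that the
stabilizer of any closed $H$-orbit in $N$ is the stabilizer of a
polystable point. By the choice of $H$, the only closed orbit in $N'$ is
$\{0\}$.

As $H$-modules, $N=V-\fg+\fh$. The trace on $V$ belongs to $\Theta$, so
Lemma~\ref{lem:trace} gives
\begin{equation}\label{eq:traceless}
  \tr_N\xi=0\qquad(\xi\in\fh).
\end{equation}

Lemma~\ref{lem:reflect} carries $z$ to a point
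$z^\flat\in Z(Q^\flat,\theta^\flat)$ with closed orbit, whose stabilizer
we identify with $H$. Write the group of $Q^\flat$ as $G_1\times G_2$,
where $G_1$ belongs to the isolated vertices and $G_2$ to the set $I_2$
of the other vertices. Then $H=G_1\times H_2$ with $H_2\subseteq G_2$.
Since $N+N^*=\Xi+2\fh$ and reflections preserve $\Xi$,
\begin{equation}\label{eq:slice}
  N+N^*=V^\flat+(V^\flat)^*-2\fg_2+2\fh_2
\end{equation}
as $H$-modules. In particular, $G_1$ acts trivially on $N$. For every
one-parameter subgroup $h$ of $H_2$, Lemma~\ref{lem:rho} now gives
\begin{equation}\label{eq:rhoN}
  \rho_N(h)-\rho_{\fh_2}(h)=\rho_{V^\flat}(h)-\rho_{\fg_2}(h)\ge0 .
\end{equation}

\emph{The slice is trivial.} Suppose that $N'\ne0$. By the
Hilbert--Mumford criterion, every $H_2$-orbit in $N'$ meets the positive
weight space $N'_{>0}$ of some one-parameter subgroup $h$ of a fixed
maximal torus. There are finitely many such spaces, so
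$H_2\cdot N'_{>0}$ is dense in $N'$ for one such $h$. Then
$\fh_2u+N'_{>0}=N'$ for some $u\in N'_{>0}$. For $j\ge0$, the subspace
$(\fh_2)_{\ge-j}$ sends $u$ into $N'_{>-j}$. Therefore
\[
  \dim N'_{\le-j}\le\dim(\fh_2)_{\le-j-1}\qquad(j\ge0).
\]
By \eqref{eq:traceless}, $N'_{\le0}\ne0$, so the case $j=0$ shows that
$(\fh_2)_{\le-1}\ne0$. The weights of $h$ sum to zero on both $N'$ and
$\fh_2$. Hence
\[
  \rho_N(h)=2\sum_{j\ge1}\dim N'_{\le-j}
  \le2\sum_{j\ge2}\dim(\fh_2)_{\le-j}
  <2\sum_{j\ge1}\dim(\fh_2)_{\le-j}=\rho_{\fh_2}(h),
\]
contrary to \eqref{eq:rhoN}. Thus $H$ acts trivially on $N$, and
$\dim M(Q,\theta)=\dim N$.

From here on, $d_v$ and $w_v$ refer to $Q^\flat$. Let $T$ be the
identity component of $H_2\cap\prod_{v\in I_2}\SL(V_v)$, with Lie
algebra $\ft$. By Lemma~\ref{lem:trace}, $\fh_2$ is the direct sum of
$\ft$ and the scalars in $\fg_2$ that act trivially. The latter have
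dimension $\abs{I_2}-r(Q^\flat)$. Taking dimensions in \eqref{eq:slice},
we get
\[
  \dim M(Q,\theta)=\Delta(Q^\flat)+\sum_{v\notin I_2}(d_v^2-1)+\dim\ft .
\]
It remains to prove that $\dim\ft=\sum_Bb(B)$.

\emph{The stabilizer is supported on blocks.} We use the quadratic trace
argument of Andreev, Vinberg, and Elashvili~\cite{AVE67}. Let $h$ be a
one-parameter subgroup of $T$. Its components are traceless, so the sum
of the squares of its weights is $\sum_vw_v\tr h_v^2$ on $V^\flat$ and
$\sum_v2d_v\tr h_v^2$ on $\fg_2$. Since $N$ is trivial, \eqref{eq:slice}
gives
\[
  \sum_{v\in I_2}(w_v-2d_v)\tr h_v^2+\tr_{\fh_2}(\operatorname{ad}h)^2=0 .
\]
Every term is nonnegative, so every term vanishes. Hence $\fh_2$ has no
coroots and is abelian, and $T$ is a torus. Moreover, the set $\Sigma$
of vertices at which $T$ acts nontrivially consists of tight vertices.
Equality now holds in \eqref{eq:rhoN}, so Lemma~\ref{lem:rho} yields:
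\begin{enumerate}
\item[($*$)] No one-parameter subgroup of $T$ is nontrivial at exactly
one vertex of an edge.
\end{enumerate}
Some one-parameter subgroup of $T$ is nontrivial at every vertex of
$\Sigma$. So each edge that meets $\Sigma$ meets it in at least two
vertices, and in exactly two unless it is the edge of a triple. Thus the
connected component in $\Sigma$ of a vertex outside the triples is an
affine set, and $\Sigma$ lies in the union of the blocks. Put
$\ft_B=\ft\cap\fg_B$. No edge meets two blocks, so the part of an
element of $\ft$ supported on one block again annihilates $z^\flat$.
Therefore $\ft=\bigoplus_B\ft_B$.

\emph{The contribution of a block.} Let $B$ be any affine set. By
Lemma~\ref{lem:trace}, the stabilizer of $z^\flat$ in $G_B$ has Lie
algebra $(\fk\cap\fg_B)\oplus\ft_B$. This algebra is abelian, so its
dimension is the rank found in Lemma~\ref{lem:affine}. Hence
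$\dim\ft_B=m-1$ if $B$ is untwisted, and $\dim\ft_B=\lfloor m/2\rfloor$
if $B$ is twisted.

Finally, let $B=\{u,v,v'\}$ be a triple. Then $\{u,v\}$ and $\{u,v'\}$
are untwisted affine sets with $m=2$, so each supports a one-dimensional
subtorus of $T$. These subtori are different by ($*$), and so
$\dim\ft_B\ge2$. Also by ($*$), $T$ contains no maximal torus of
$\SL_2^3$. Thus $\dim\ft_B=2$.
\end{proof}

\section{The degree of stretched Kronecker coefficients}\label{sec:kron}

The distinct column lengths of $\lambda^i$ are
$a_{ip}=m_{i1}+\dotsb+m_{ip}$, for $1\le p\le k_i$. Let $Q_{\bl}$ have a
vertex $(i,p)$ of dimension $a_{ip}$ for each of them, with edges chosen
so that
\[
  V=\bigotimes_{i=1}^sV_{(i,k_i)}\ \oplus\
  \bigoplus_{i=1}^s\bigoplus_{p<k_i}\Hom(V_{(i,p+1)},V_{(i,p)}).
\]
The first summand is the \emph{central edge}. The vertices $(i,p)$ with
fixed $i$ form the $i$th \emph{arm}, and $(i,k_i)$ is its \emph{center}.
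Let $\theta_{\bl}$ be the weight whose value at $(i,p)$ is the number of
columns of $\lambda^i$ of length $a_{ip}$.

\begin{lem}\label{lem:star}
We have $\G_{\bl}(n)=\dim R_{n\theta_{\bl}}$ and
$\Delta(Q_{\bl})=\Delta(\bl)$. The tuple $\bl$ is primitive if and only
if $\theta_{\bl}$ is primitive. If $\G_{\bl}$ is not identically zero,
then $\deg\G_{\bl}=\dim M(Q_{\bl},\theta_{\bl})$.
\end{lem}

\begin{proof}
Decompose $\C[V]$ using \eqref{eq:schurweyl} and the Cauchy formula
\[
  \C[\Hom(V_{(i,p+1)},V_{(i,p)})]
  =\bigoplus_{\nu}S_\nu V_{(i,p+1)}\otimes S_\nu V_{(i,p)}^*.
\]
In each summand, the factor at $(i,p)$ has the form
$S_{\nu_{i,p-1}}V_{(i,p)}\otimes S_{\nu_{ip}}V_{(i,p)}^*$, where
$\nu_{ip}$ has at most $a_{ip}$ rows and $\nu_{i0}$ is empty. This
factor contains a semi-invariant of weight $\theta_{(i,p)}$ exactly when
$\theta_{(i,p)}\ge0$ and $\nu_{ip}$ is obtained from $\nu_{i,p-1}$ by
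adding that many columns of length $a_{ip}$. The semi-invariant is then
unique up to scale. So $R_\theta=0$ unless $\theta\ge0$, in which case
$\dim R_\theta$ is the Kronecker coefficient of the tuple with column
multiplicities $\theta$.

If the edges are listed from the central edge outward, each contains a
vertex that lies in no earlier edge. Their incidence vectors are
therefore independent, and $r=\sum_ik_i-s+1$. It follows that $\Theta$
is defined by the equality of the $s$ sums
$\sum_pa_{ip}\theta_{(i,p)}$. Thus column multiplicities identify
$W(\bl)$ with $\Theta$, and they identify the two cones. Next,
\begin{align*}
  \Delta(Q_{\bl})&=\prod_i\ell_i+s-1
   -\sum_i\Bigl(\sum_pa_{ip}^2-\sum_{p<k_i}a_{ip}a_{i,p+1}\Bigr)\\
  &=\prod_i\ell_i+s-1-\frac12\sum_i\Bigl(\ell_i^2+\sum_pm_{ip}^2\Bigr)
  =\Delta(\bl).
\end{align*}
Finally, $\G_{\bl}$ is the Hilbert function of a finitely generated
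graded domain whose degree zero part is $\C$. So its degree is the
dimension of the associated projective variety.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]\label{proof:all}
By Lemma~\ref{lem:star}, the degree is $\dim M(Q_{\bl},\theta_{\bl})$.
By Theorem~\ref{thm:split}, each splitting preserves this number and
lowers $\dim V$, and the weight is primitive once no splitting remains.
Theorem~\ref{thm:dim} then applies.
\end{proof}

\begin{exm}\label{ex:split}
Let $\bl=((3,2),(4,1),(4,1))$, so that $\Delta(\bl)=1$. A point of $V$
is a $2\times2\times2$ tensor together with a linear form on each
factor. Let $h$ act on bases $e_0,e_1$ of the three centers with weights
$(0,-1)$, $(0,1)$, and $(0,1)$, and trivially at the other vertices.
Then $\theta_{\bl}(h)=-2+1+1=0$. We can always choose bases so that the
last two forms vanish on $e_1$ and contract the tensor to a multiple of
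$e_0$. Hence $h$ is dominant. It has nonzero trace on the central edge,
so it is a splitting. All vertices of $Q^h$ have dimension $1$, and its
six edges have independent incidence vectors. The weight $\theta^h$ is a
positive combination of these vectors, so it is primitive. The degree is
$\Delta(Q^h)=0$, in agreement with~\cite{MOS13}.
\end{exm}

\begin{rem}
If some tuple with the same multiplicities as $\bl$ is primitive, then
\eqref{eq:main} is an upper bound for $\deg\G_{\bl}$, by
Lemma~\ref{lem:interior}. Primitive tuples exist for every choice of
multiplicities when $4\le2\ell_i\le\prod_{j\ne i}\ell_j$ for all $i$ and
the lengths are not a permutation of $(2,d,d)$. Indeed, a generic tensor
of this format has finite stabilizer in $\prod_i\SL_{\ell_i}$, and
nonconstant invariants exist; see~\cite[Section~4]{BRV18}, where this is
deduced from Elashvili's classification. Generic maps along the arms are
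surjective, so the generic stabilizer of $G$ on $V$ has Lie algebra
$\fk$. Hence
$\dim C=\trdeg\C(V)^{G'}-\trdeg\C(V)^G=r$.
\end{rem}

It remains to follow a star through a sequence of reflections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]\label{proof:main}
Apply Theorem~\ref{thm:dim} to $(Q_{\bl},\theta_{\bl})$, and write
$\Delta=\Delta(\bl)$. At every stage the incidence vectors of the edges
are independent, so $r$ is the number of edges. By
Theorem~\ref{thm:dim}(1), a vertex can be deleted only when it lies in
exactly one edge. While the central edge survives, a deleted vertex is
thus the outer end of an arm, and the hyperquiver remains a star.

Suppose first that the central edge is deleted at some stage. Then
$Q^\flat$ is a disjoint union of paths. On a path with at least one edge
we have $\sum_vw_v<2\sum_vd_v$, so such a path is not reduced. Hence all
vertices of $Q^\flat$ are isolated. The degree is $0$ by \eqref{eq:dim},
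and $\Delta=-\sum_v(d_v^2-1)$ is either $0$ or at most $-3$.

Suppose next that the central edge survives, so that $Q^\flat$ is a star
without isolated vertices. If it has no blocks, then the degree is
$\Delta$, and in particular $\Delta\ge0$.

Assume that it has a block. A triple consists of three centers of
dimension $2$, each forming an entire arm, and then all other centers
have dimension $1$. An affine set is a union of arms and meets the
central edge twice, so it consists of two arms. Its graph is a path with
at most one multiple edge, and the only extended Dynkin diagram of this
form is a double edge. So in either case two arms are single vertices of
the same dimension $m\ge2$, a third center has dimension $2$, and the
remaining centers have dimension $1$. The inequalities $2d_v\le w_v$
make the dimensions along an arm strictly increasing toward the center.
Hence there are two possibilities.
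\begin{enumerate}
\item[(a)] Every arm is a single vertex. Then $\Delta=-2$. If $m\ge3$,
there is one block, which is untwisted, and the degree is
$-2+(m-1)=m-3$. If $m=2$, the block is a triple and the degree is $0$.
\item[(b)] The third center is joined to a vertex of dimension $1$, and
all other arms are single vertices. Then $\Delta=-1$ and the third
center is not tight. There is one block, which is untwisted, and the
degree is $m-2$.
\end{enumerate}

Finally, we identify $m$. For $i\ne j$, consider the greatest common
divisor of all dimensions on the $i$th and $j$th arms. In $Q_{\bl}$ it
is the greatest common divisor of the multiplicities of $\lambda^i$ and
$\lambda^j$. If $v$ lies on one of these two arms, then $w_v$ is an
integer combination of the other dimensions on them. So this divisor is
unchanged by reflections. In cases (a) and (b), its maximum over all
pairs is $m$. Therefore $m=\gamma(\bl)$, and sorting the cases by the
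value of $\Delta$ gives~\eqref{eq:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AVE67}
E.~M. Andreev, E.~B. Vinberg, and A.~G. Elashvili, \emph{Orbits of
greatest dimension in semi-simple linear Lie groups}, Funct. Anal. Appl.
\textbf{1} (1967), 257--261.

\bibitem{BVW18}
V.~Baldoni, M.~Vergne, and M.~Walter, \emph{Computation of dilated
Kronecker coefficients}, J. Symbolic Comput. \textbf{84} (2018),
113--146.

\bibitem{BK15}
Y.~Benoist and T.~Kobayashi, \emph{Tempered reductive homogeneous
spaces}, J. Eur. Math. Soc. \textbf{17} (2015), 3015--3036.

\bibitem{BJK25}
M.~Besson, S.~Jeralds, and J.~Kiers, \emph{Geometric invariant theory
and stretched Kostka quasi-polynomials}, Int. Math. Res. Not. (2025),
no.~5, rnaf039.

\bibitem{Bie26}
R.~Bielawski, \emph{Hyperquiver varieties}, arXiv:2610.12261.

\bibitem{Bri99}
M.~Brion, \emph{On the general faces of the moment polytope}, Internat.
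Math. Res. Notices (1999), no.~4, 185--201.

\bibitem{BRV18}
J.~Bryan, Z.~Reichstein, and M.~Van Raamsdonk, \emph{Existence of
locally maximally entangled quantum states via geometric invariant
theory}, Ann. Henri Poincar\'e \textbf{19} (2018), 2491--2511.

\bibitem{CB01}
W.~Crawley-Boevey, \emph{Geometry of the moment map for representations
of quivers}, Compositio Math. \textbf{126} (2001), 257--293.

\bibitem{CBH98}
W.~Crawley-Boevey and M.~P. Holland, \emph{Noncommutative deformations
of Kleinian singularities}, Duke Math. J. \textbf{92} (1998), 605--635.

\bibitem{DMW22}
H.~Derksen, V.~Makam, and M.~Walter, \emph{Maximum likelihood estimation
for tensor normal models via castling transforms}, Forum Math. Sigma
\textbf{10} (2022), e50.

\bibitem{DW11}
H.~Derksen and J.~Weyman, \emph{The combinatorics of quiver
representations}, Ann. Inst. Fourier \textbf{61} (2011), 1061--1131.

\bibitem{GG22}
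S.~Gao and Y.~Gao, \emph{Degrees of the stretched Kostka
quasi-polynomials}, arXiv:2210.10158.

\bibitem{Kac80}
V.~G. Kac, \emph{Infinite root systems, representations of graphs and
invariant theory}, Invent. Math. \textbf{56} (1980), 57--92.

\bibitem{KN79}
G.~Kempf and L.~Ness, \emph{The length of vectors in representation
spaces}, Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math.,
vol.~732, Springer, Berlin, 1979, pp.~233--243.

\bibitem{Kin94}
A.~D. King, \emph{Moduli of representations of finite-dimensional
algebras}, Quart. J. Math. Oxford \textbf{45} (1994), 515--530.

\bibitem{Lun73}
D.~Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'emoire
\textbf{33} (1973), 81--105.

\bibitem{Lun75}
D.~Luna, \emph{Adh\'erences d'orbite et invariants}, Invent. Math.
\textbf{29} (1975), 231--238.

\bibitem{MOS13}
T.~Maci\c{a}\.{z}ek, M.~Oszmaniec, and A.~Sawicki, \emph{How many
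invariant polynomials are needed to decide local unitary equivalence of
qubit states?}, J. Math. Phys. \textbf{54} (2013), 092201.

\bibitem{Man15}
L.~Manivel, \emph{On the asymptotics of Kronecker coefficients}, J.
Algebraic Combin. \textbf{42} (2015), 999--1025.

\bibitem{McA08}
T.~B. McAllister, \emph{Degrees of stretched Kostka coefficients}, J.
Algebraic Combin. \textbf{27} (2008), 263--273.

\bibitem{MS99}
E.~Meinrenken and R.~Sjamaar, \emph{Singular reduction and
quantization}, Topology \textbf{38} (1999), 699--762.

\bibitem{Mul26}
T.~Muller, \emph{Harder--Narasimhan filtrations of hyperquiver
representations}, arXiv:2610.28028.

\bibitem{MNS23}
T.~Muller, V.~Nanda, and A.~Seigal, \emph{Multilinear hyperquiver
representations}, arXiv:2305.05622.

\bibitem{PV94}
V.~L. Popov and E.~B. Vinberg, \emph{Invariant theory}, Algebraic
geometry IV, Encyclopaedia Math. Sci., vol.~55, Springer, Berlin, 1994,
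pp.~123--278.

\bibitem{Res10}
N.~Ressayre, \emph{Geometric invariant theory and the generalized
eigenvalue problem}, Invent. Math. \textbf{180} (2010), 389--441.

\bibitem{SS16}
S.~V. Sam and A.~Snowden, \emph{Proof of Stembridge's conjecture on
stability of Kronecker coefficients}, J. Algebraic Combin. \textbf{43}
(2016), 1--10.

\bibitem{SK77}
M.~Sato and T.~Kimura, \emph{A classification of irreducible
prehomogeneous vector spaces and their relative invariants}, Nagoya
Math. J. \textbf{65} (1977), 1--155.

\bibitem{SR13}
G.~J. Sz\'ekely and M.~L. Rizzo, \emph{Energy statistics: a class of
statistics based on distances}, J. Statist. Plann. Inference
\textbf{143} (2013), 1249--1272.

\bibitem{VW17}
M.~Vergne and M.~Walter, \emph{Inequalities for moment cones of
finite-dimensional representations}, J. Symplectic Geom. \textbf{15}
(2017), 1209--1250.

\end{thebibliography}

\end{document}
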